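# Complete three-loop renormalization of the principal chiral field model with a cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional principal chiral field model in the background field method, regularized by averaging the fluctuation over a small disc. The three-loop renormalization coefficient of the coupling constant is found in full for an arbitrary smooth kernel, including the single logarithm left open by Akacevich, Ivanov and Korenev. Their auxiliary vertices are rederived and corrected. We also show that a finite local vertex removes the quadratic logarithmic vertices and restores the universal two-loop coefficient, and we calculate the three-loop coefficient of the resulting β-function.

## 1. Introduction

A cutoff keeps a field theory in its own dimension, but it need not respect non-linear symmetries. The principal chiral field model shows what this does to renormalization. In dimensional regularization its action is renormalized multiplicatively [6]. With a cutoff by averaging, auxiliary vertices are needed, and even the two-loop coefficient depends on the kernel [2].

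Akacevich, Ivanov and Korenev [1] studied the third loop. They proposed the auxiliary vertices and gave the squared logarithm in the three-loop coefficient $a_2$. The single logarithm, and with it the three-loop β-function, remained open. Later papers sum a class of power singularities [3], describe admissible kernels [4], and examine the background splitting [5]. To our knowledge, the single logarithm has not been calculated.

Several ideas used here come from earlier work. Matching to minimal subtraction is standard for lattice sigma models [8, 9]. Restoring a non-linear symmetry by finite counterterms is discussed in [10, 11]. The use of a constant background was suggested in [1]. We work in formal perturbation theory and rely on two known facts, stated in Section 4.1.

The main results are the following.

1. The coefficient $a_2$ is calculated completely.
2. The coefficients of the auxiliary vertices are found by a one-loop calculation. They differ from those of [1].
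3. A renormalization by local vertices with the universal $\beta_1,\beta_2$ is constructed, and $\beta_3$ is calculated. In [1] a β-function was obtained with quasi-local vertices, with a non-universal $\beta_2$ and an unknown $\beta_3$.

**Section 2** fixes the problem and **Section 3** presents the theorems. **Section 4** derives the vertices. **Sections 5 and 6** contain the three-loop calculation, **Section 7** the checks, and **Section 8** some comments.

## 2. Problem statement

Let $t^a$ generate $\mathfrak{su}(n)$, with $[t^a,t^b]=f^{abc}t^c$ and $f^{abc}f^{abd}=c_2\delta^{cd}$. The classical action is
$$S[C]=\int d^2x\,C^a_\nu C^a_\nu,\qquad C_\nu=\partial_\nu U\,U^{-1}.$$
Put $U=e^{\gamma_0\phi}h$ and $B_\nu=\partial_\nu h\,h^{-1}$. We write $X=\operatorname{ad}\phi$, $b_\nu=\operatorname{ad}B_\nu$ and $e_a=\operatorname{ad}t^a$. Spatial indices are contracted in pairs and usually omitted.

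Every $\phi$ outside the free kinetic term is averaged with $\Lambda^2\omega(\Lambda|x|)$. The kernel $\omega$ is smooth, is supported in the disc of radius $1/2$, and has integral one. Averaging multiplies the free propagator by $\rho(p/\Lambda)$, where $\rho=\hat\omega^2$. Let $L_1=\ln(\Lambda/\sigma)+\text{const}$ be the value at zero of the twice averaged function $-\ln(\sigma|x|)$.

We use the measures $\int_x=\int d^2x/2\pi$ and $\int_p=\int d^2p/2\pi$, with Fourier transform $\mathcal F$. For a radial function of $x$ or $p$, put
$$F'=r\,\partial_rF,\qquad [\![F]\!]=\int_0^\infty F\,\frac{dr}{r}.$$
The constants of [1] are
$$\theta_j=[\![\rho^{j+1}-\rho^j]\!],\quad \alpha_1=2\!\int_p\rho,\quad \alpha_6=\frac1{2\pi}\!\int_p\rho^2,\quad \alpha_8=\tfrac12[\![\rho'^2]\!].$$
We also set $\kappa=\theta_1-\frac12$.

The quantum action $W=S[B]/4\gamma^2+W_0+\gamma^2W_1+\gamma^4W_2+\dots$ is the sum of strongly connected vacuum diagrams for the action
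$$\frac{S[C]}{4\gamma_0^2}-\sum_{j\ge4}\frac{\gamma_0^{j-2}}{2\,j!}\Gamma_{r,j-2},\qquad \frac1{\gamma_0^2}=\frac1{\gamma^2}-a_0-a_1\gamma^2-a_2\gamma^4-\dots\tag{2.1}$$
Constants independent of $B$ are dropped. The auxiliary vertices are integrals over $d^2x$ of the densities
$$R_0=\phi^2,\quad R_1=\phi\, b^2\phi,\quad R_2=\operatorname{tr}X^2b^2,\quad R_3=\operatorname{tr}(e_aX^2e_ab^2),$$
$$R_4=\phi\, b\,\partial\phi,\quad \hat\Gamma_3=\operatorname{tr}(X^3\partial b),\quad \tilde\Gamma_4=\operatorname{tr}X^4 .$$

*The first two loops.* By [1, 2], $W_0$ and $W_1$ are finite for
$$a_0=-\frac{c_2L_1}{4\pi},\qquad a_1=-\frac{c_2^2L_1}{48\pi^2}(3\theta_1+2\theta_2),\qquad \Gamma_{r,2}=-\frac{\Lambda^2c_2\alpha_1}{2\pi}R_0.\tag{2.2}$$

*The goal.* We seek $\Gamma_{r,3}$, $\Gamma_{r,4}$ and the whole of $a_2$ for which $W_2$ is finite.

## 3. Results

### 3.1 The main statements

Set $\Lambda=1$ in the following definitions:
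$$g=\int_p(e^{ipx}-1)\frac{\rho}{p^2},\qquad \Delta=-\partial^2g,\qquad m=-g',\qquad \langle F\rangle=\int_x\Delta F,$$
$$\rho_1=\rho'-2\rho+2\rho^2,\qquad \rho_2=\tfrac14\rho''-\rho'+(\rho^2)'+\rho-2\rho^2+2\rho^3,$$
$$u_0=\mathcal F\frac{\rho^2-\rho}{p^2},\qquad u_1=\mathcal F\frac{\rho_1}{p^2},\qquad u_2=\mathcal F\frac{\rho_2-\rho}{p^2}.$$
The functions $\Delta$, $m-1$ and $u_i$ have compact support. Let $\eta_0,\eta_2,q$ be the regular radial solutions of
$$-\partial^2\eta_i=g+u_i,\quad \eta_i(0)=0,\qquad q'+2q=-u_1 .$$
Define three convergent radial integrals:
$$\begin{aligned}
j_1&=10+12\theta_1+12[\![m^2(m-1-u_2)]\!]+\big\langle 6g^2+12u_2g-\tfrac32gm'+6\eta_2\Delta-24\,\partial\eta_2\!\cdot\!\partial g\big\rangle,\\
j_2&=\big\langle16q^2+16(q+u_1)^2-40qu_1'\big\rangle+[\![80m(q+u_1)u_1'-8g\,u_1'^{\,2}]\!],\\
j_3&=\big\langle g^2-3u_0g+3\,\partial\eta_0\!\cdot\!\partial g\big\rangle .
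\end{aligned}$$

**Theorem 1.** *Assume (2.2), and take $\Gamma_{r,3}=-L_1\hat\Gamma_3/3\pi$ and*
$$\Gamma_{r,4}=\Lambda^2\Big(\frac{\alpha_1}{2\pi}-\frac{5\alpha_6}2\Big)\tilde\Gamma_4-\frac{15\Lambda^2c_2^2}{2\pi}\tau_5R_0-\frac{5L_1}{32\pi^2}\mathcal R,$$
*where $\mathcal R=\tau_1c_2^2R_1+\tau_2c_2R_2+\tau_3R_3+\tau_4c_2^2R_4$ and*
$$\begin{aligned}
\tau_1&=-2\theta_1-10\theta_2+4\theta_3+\tfrac73,\\
\tau_2&=8\theta_1-\tfrac{234}5\theta_2+50\theta_3+2\alpha_8-\tfrac{11}3,\\
\tau_3&=8\theta_1-\tfrac{164}5\theta_2-4\theta_3+8\alpha_8+\tfrac{10}3,\\
\tau_4&=52\theta_1-60\theta_2+10\alpha_8-\tfrac{28}3,\\
\tau_5&=\tfrac1{2\pi}\big\langle g\Delta-2(\partial g)^2\big\rangle .
\end{aligned}$$
*Then $W_2$ is finite for*
$$a_2=\frac{c_2^3L_1^2}{13824\pi^3}\big(36\theta_1+150\theta_2+150\theta_3-33\alpha_8-14\big)+tL_1,$$
$$\boxed{\begin{aligned}t=\frac{c_2^3}{4608\pi^3}\Big(&-2j_1+\tfrac18j_2+24j_3-50\theta_1^2-4\theta_1\theta_2-10\theta_1\alpha_8\\&+\tfrac{28}3\theta_1-6\theta_2+5\alpha_8-\tfrac{61}6\Big).\end{aligned}}$$

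**Theorem 2.** *Let $\mathcal M$ be the $\Lambda$-independent local density given by (4.2) and (4.3), evaluated at $\gamma_0\phi$. Subtract $\int_x\mathcal M$ from the action (2.1). In the vertices of Theorem 1, replace $\mathcal R$ by zero and add $\alpha_1(2-8\theta_1+\alpha_8)/8\pi$ to $\tau_5$. Then $W_0,W_1,W_2$ are finite for*
$$a_0=\beta_1L_1,\qquad a_1=\beta_2L_1,\qquad a_2=\tfrac12a_0a_1+\beta_3L_1,$$
*where*
$$\beta_1=-\frac{c_2}{4\pi},\qquad \beta_2=-\frac{c_2^2}{32\pi^2},$$
$$\beta_3=t+\frac{c_2^3}{4608\pi^3}\Big(102\kappa^2+66\kappa+3+4\theta_2(40\kappa+8-3\alpha_8)\Big).$$
*Consequently $\Lambda\,d\gamma_0^2/d\Lambda=\beta_1\gamma_0^4+\beta_2\gamma_0^6+\beta_3\gamma_0^8+\dots$*

**Comments.**

1. The number $t$ is the undetermined constant of Theorem 1 in [1].
2. The coefficients $\beta_1,\beta_2$ are those of dimensional regularization, for every kernel.
3. The kernel dependence of $a_1$ in (2.2) and the vertex $\mathcal R$ have the same source, the finite one-loop term $\mathcal M$.

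### 3.2 Proofs

The symbol $\simeq$ denotes equality up to terms with a finite limit as $\Lambda\to\infty$.

**Proof of Theorem 1.** By Lemmas 1 and 3, the stated vertices leave in $W_2$ only a singular multiple of $S[B]$. The value of $\tau_5$ is derived in Section 6.2.

The remaining multiple is a sum over colour graphs with six structure constants and two external legs. Such a graph either vanishes or reduces to $c_2^3$ by contracting bubbles and triangles. We may therefore take $\mathrm{SU}(2)$, where $c_2=2$, with the constant background of Section 5.

In the notation of that section, Lemmas 4–6 add up to $w_3\simeq d_2\ell^2+d_1\ell$, where
$$\begin{aligned}
1728\,d_2&=14-36\theta_1-150\theta_2-150\theta_3+33\alpha_8,\\
576\,d_1&=-2j_1+\tfrac18j_2+24j_3+2\kappa^2+12\kappa-48\kappa\theta_2-16\theta_1\theta_2-36\theta_1^2-9-36\delta .
\end{aligned}$$
Here $\ell-L_1$ and $\delta$ are infrared constants.

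The one-loop averages of $c_2^2R_1,\ c_2R_2,\ R_3,\ c_2^2R_4$ are $-\ell,\ \ell,\ -\ell,\ -\frac12(\ell+\kappa)$, in units of $c_2^3B^2$. So $\mathcal R$ adds $-L_1(\mathcal T\ell+\tau_4\kappa)/576$ to $w_3$, with $\mathcal T=2\tau_1-2\tau_2+2\tau_3+\tau_4$. Re-expanding $\gamma_0$ adds $-\frac12L_1w_2$, with $w_2$ given by (5.3). Hence $W_2$ is finite exactly when
$$\pi^3a_2\simeq d_2\ell^2+d_1\ell+L_1\Big(\frac{3\theta_1+2\theta_2}{24}\ell+\frac{\kappa^2+\delta}{16}-\frac{\mathcal T\ell+\tau_4\kappa}{576}\Big).\tag{3.1}$$
The values of $\tau_i$ give
$$\mathcal T=48\theta_1-52\theta_2-100\theta_3+22\alpha_8+\tfrac{28}3=1152\,d_2+24(3\theta_1+2\theta_2).\tag{3.2}$$
Thus the term $L_1(\ell-L_1)$ cancels in (3.1), and so does $\delta L_1$. What remains is
$$-d_2L_1^2+\Big(d_1+\frac{\kappa^2+\delta}{16}-\frac{\tau_4\kappa}{576}\Big)L_1 .$$
Multiplication by $(c_2/2\pi)^3$ gives the stated $a_2$. ∎

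**Proof of Theorem 2.** The subtraction removes $\mathcal M$ from (4.1). That equation then holds with $\mathcal R=0$ and $\bar b=c_2^2/32$, which gives $\beta_2$.

By Lemma 7, $d_2$ becomes $-1/32$, $d_1$ becomes $d_1+\tilde d$, and $w_2$ becomes $(\kappa^2-\delta-\ell)/8$. The condition (3.1) is replaced by
$$\pi^3a_2\simeq \frac{L_1^2}{32}+\Big(d_1+\tilde d+\frac{\delta-\kappa^2}{16}\Big)L_1 .$$
The linear coefficient exceeds that of Theorem 1 by $\tilde d+(\tau_4\kappa-72\kappa^2)/576$. This gives $\beta_3$. ∎

### 3.3 Comparison with earlier formulas

We compare with the arXiv text of [1]. The vertices $\Gamma_{r,3}$ and $\tilde\Gamma_4$ agree. So do all kernel-dependent terms in $\tau_1,\dots,\tau_4$, apart from the second item below.

1. The integral $\alpha_9$ of [1] is stated there to vanish. Parseval's identity gives $\alpha_9=-\frac12\langle u_0'\rangle=\frac12[\![\rho'(\rho-\rho^2)]\!]=-\frac1{12}$. This is a form of Rayleigh's theorem on planar random walks [12].
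2. In the operator $M_3$ of [1], the sum $\theta_3+\theta_2$ should be $3\theta_3-\theta_2$. Indeed, the $z^2$ coefficient of the symbol $\rho^2(1+z)^2/(1+\rho z)^2$ is $\rho^2-4\rho^3+3\rho^4$. This changes $\tau_2$ by $16(\theta_3-\theta_2)$.
3. After these two corrections $\tau_4$ agrees, while our $\tau_1,\tau_2,\tau_3$ still differ by the constants $9,-\frac12,\frac12$. We have not located their origin in [1].
4. In the notation of [1], our $\tau_5$ is $\alpha_7-\alpha_6\mathbf f(0)/2-4\pi\alpha_{10}$.

The $\tau_i$ printed in [1] violate (3.2) by $32(\theta_3-\theta_2)-\frac{70}3$. For a generic kernel they leave a singularity proportional to $L_1(\ell-L_1)$, which no choice of $a_2$ removes.

## 4. Auxiliary vertices

### 4.1 Reduction to dimensional regularization

From now on $\gamma_0\phi$ is renamed $\phi$, and $\lambda=\gamma_0^2/\pi$. The action is $\mathcal S/\lambda$, where
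$$\mathcal S=\tfrac12\int_x|E\,\partial\phi+B|^2,\qquad E=\frac{1-e^{-X}}X .$$
The free propagator is $\lambda\rho/p^2$. Put
$$s=\frac{\sinh(X/2)}{X/2},\qquad k=s^2-1=\frac{X^2}{12}+\frac{X^4}{360}+\dots$$
We use two standard facts.

**(a) Expansion by regions** [7]. As $\Lambda\to\infty$, the strongly connected functions of the cutoff model equal those of a model regularized in $d=2+\epsilon$ dimensions. Its bare action is the original action plus the hard parts of the strongly connected diagrams. A hard part is obtained by expanding the integrand in the external momenta and in $B$, so it is local. Once the potential terms are cancelled, only terms of total degree two in $\partial$ and $B$ survive. Minimal subtraction then gives a renormalized action $\mathcal A$ at a scale proportional to $\Lambda$.

**(b) Covariant renormalization** [6]. Up to field redefinitions, the renormalization group flow at $\mathcal A=\mathcal S/\lambda$ is
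$$\Lambda\frac{d\mathcal A}{d\Lambda}=\Big(\frac{c_2}4+\frac{c_2^2}{32}\lambda+\dots\Big)\mathcal S .$$

The one-loop potential is $\frac12\int_p\operatorname{tr}\ln(1+\rho k)$. Its quadratic and quartic terms are cancelled by $\Gamma_{r,2}$ and by the $\tilde\Gamma_4$ term of $\Gamma_{r,4}$. Higher terms do not enter $W_2$. Thus
$$\mathcal A=\frac{\mathcal S}\lambda+\int_x\Big(\mathcal M+\frac{\lambda L_1}{4608}\mathcal R+\lambda\mathcal M_2+\dots\Big),$$
where $\mathcal M$ and $\mathcal M_2$ do not depend on $\Lambda$.

For a local density $F$, let $\mathcal KF$ be the coefficient of $\lambda\ln\Lambda$ in its one-loop average under the geodesic shift $e^\phi\to e^\psi e^\phi$. The linearization of the one-loop flow at $\mathcal S/\lambda$ is then $-\lambda\mathcal K$. Write $a_1=-\bar bL_1/\pi^2$. At order $\lambda$ the flow equation reads
$$\bar b\,\mathcal S+\frac1{4608}\int_x\mathcal R=\frac{c_2^2}{32}\mathcal S-\int_x\mathcal K\mathcal M ,\tag{4.1}$$
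modulo terms proportional to $\delta\mathcal S/\delta\phi$.

**Lemma 1.** *Suppose that (4.1) holds in degrees zero and two in $\phi$, that the two-loop mass term is cancelled, and that $\Gamma_{r,3}=-L_1\hat\Gamma_3/3\pi$. Then $W_1$ is finite, and the singular part of $W_2$ is a multiple of $S[B]$.*

*Proof.* By (a), $W$ can depend on $\Lambda$ in two ways: through a failure of $\mathcal A$ to follow the flow, or through field redefinitions.

The one-loop flow holds by the choice of $a_0$. A two-loop defect of degree at least three first enters $W$ at four loops. A defect of degree one does not enter strongly connected diagrams. A three-loop defect enters $W_2$ only through its value at $\phi=0$, which is a multiple of $S[B]$.

Redefinitions are built from the structure constants, so they have the form $\phi\to Z\phi+\zeta_3(\phi)+\dots$ with $\zeta_3$ cubic. The linear part does not change $W$. The cubic part first appears in $W_2$, as a convergent sunset diagram with the vertex $\partial B\cdot\zeta_3$. So only the divergent one-loop part of $\zeta_3$ matters.

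That part is the cubic term of the mean geodesic displacement $\frac12\lambda L_1\Delta_G\phi$, where $\Delta_G$ is the Laplace operator of the metric $s^2$. We have
$$\Delta_G\phi^a=-\frac{c_2}6\phi^a-\frac1{180}\operatorname{tr}(e_aX^3)+\dots$$
The resulting divergence $-\frac{L_1}{360}\int_x\hat\Gamma_3$ is cancelled by $\Gamma_{r,3}$. ∎

### 4.2 The finite one-loop part

Let $\xi$ be a variation of $\phi$. Modulo the equation of motion, the second variation of the Lagrangian is $|(\partial+\Omega)s\xi|^2+\frac14\,\xi s\,\mathsf c^2s\xi$, where
$$\mathsf c=\operatorname{ad}\big(s\,\partial\phi+e^{X/2}B\big),\qquad \Omega=\operatorname{ad}\Big(\frac{1-\cosh(X/2)}X\partial\phi-\frac12e^{X/2}B\Big).$$
Integrating by parts brings it to $\partial\xi(1+k)\partial\xi+2\,\partial\xi N\xi+\xi Q\xi$, with
$$N=\tfrac12[s,\partial s]+s\Omega s=-\tfrac12E^TbE-\tfrac18[X,\partial X]+O(\phi^3\partial\phi),$$
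$$\begin{aligned}Q={}&\tfrac14(\partial X)^2+\tfrac14\{\partial X,b\}+\tfrac18\{\partial X,[X,b]\}-\tfrac1{16}\{[X,\partial X],b\}\\&-\tfrac1{48}[\partial X^2,b]-\tfrac12\partial^2k+O(\phi^3).\end{aligned}$$
Define
$$F_1=\operatorname{tr}(s^{-2}N)^2,\quad F_2=\operatorname{tr}kN^2,\quad F_3=\operatorname{tr}(2k^2N^2+kNkN),$$
$$F_4=\operatorname{tr}kQ,\quad F_5=\operatorname{tr}(\partial k)^2,\quad F_6=\operatorname{tr}N[k,\partial k].$$

**Lemma 2.** *Through degree four in $\phi$,*
$$\mathcal M=\frac\kappa2F_1-\theta_2F_2+\frac{\theta_2+\theta_3}2F_3-\frac{\theta_1}2F_4+\Big(\frac{\theta_1+\alpha_8}8+\frac1{16}\Big)F_5+\frac1{12}F_6 .\tag{4.2}$$

*Proof.* Let $I_j=\int_p\rho^j/p^2$ in $d$ dimensions. Choose the subtraction scale so that $I_1=1/\epsilon+O(\epsilon)$. Then $I_{j+1}=I_j+\theta_j+O(\epsilon)$. The hard part of $\frac12\operatorname{Tr}\ln$ is
$$\tfrac12\big(I_1\operatorname{tr}Q-I_2F_4\big)+\tfrac1d\big(I_2\operatorname{tr}N^2-2I_3F_2+I_4F_3\big)+\Big(\frac{d-1}{4d}I_2+\frac{\alpha_8}8\Big)F_5+\frac1{12}F_6 .$$
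The first two groups come from one insertion of $Q$ and from two insertions of $N$, with the propagator $\rho(1+\rho k)^{-1}/p^2$.

The $F_5$ term is the $O(P^2)$ part of the diagram with two insertions of $k$,
$$-\frac14\int_p\rho(p)\rho(p+P)\frac{(p\cdot(p+P))^2}{p^2(p+P)^2}.$$
Inserting one $N$ into this diagram and keeping the term of first order in $P$ gives $-\frac14[\![\rho^2\rho']\!]F_6=\frac1{12}F_6$.

Finally, use $\operatorname{tr}N^2=F_1+2F_2-F_3$ and $1/d=\frac12-\frac\epsilon4+\dots$, and remove the pole. ∎

To expand the $F_i$, put $A=B\cdot X^2\partial\phi$ and
$$U_1=\operatorname{tr}X^4b^2,\quad U_2=\operatorname{tr}(X^2b)^2,\quad Y_1=\operatorname{tr}(bX^3\partial X),\quad Y_2=\operatorname{tr}(bX^2\partial X\,X),$$
$$Z_1=\operatorname{tr}X^2(\partial X)^2,\quad Z_2=\operatorname{tr}(X\partial X)^2 .$$
For $F_1$ we use $F_1=\operatorname{tr}\Omega^2+\frac14F_6$. Up to total derivatives and a finite multiple of $\hat\Gamma_3$, which is harmless by Lemma 1,
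$$\begin{aligned}
F_1&=c_2\big(-\tfrac14B^2+\tfrac18R_4+\tfrac1{16}A\big)+\tfrac7{192}(Y_1-3Y_2)-\tfrac1{32}(Z_1-Z_2)+\tfrac14F_6,\\
F_2&=\tfrac1{48}R_2+\tfrac7{2880}U_1+\tfrac1{576}U_2+\tfrac1{96}(Y_1-Y_2),\\
F_3&=\tfrac1{576}(2U_1+U_2),\\
F_4&=-\tfrac{c_2}{144}A+\tfrac1{48}Z_1-\tfrac1{32}(Y_1-Y_2)+\tfrac12(F_5+F_6),\\
F_5&=\tfrac1{72}(Z_1+Z_2),\qquad F_6=-\tfrac1{144}(Y_1+Y_2).
\end{aligned}\tag{4.3}$$

### 4.3 The operator $\mathcal K$

Write $\mathbb E$ for the Wick average, and let $D=\partial-\frac12\operatorname{ad}C$. The logarithmic coefficients of $\mathbb E\psi\psi^T$, $\mathbb E\,D\psi\,\psi^T$ and $\mathbb E\,D\psi D\psi^T$ are $1$, $0$ and $-\frac14(\operatorname{ad}C)^2$. Terms containing $\partial_\nu B_\nu$ are odd in $\phi$ and can be ignored. Through degree two this gives three rules.

- In a quartic density, contract one pair by $\phi\phi^T\to1$, $\partial\phi\,\phi^T\to b/2$, $\partial\phi\,\partial\phi^T\to-b^2/2$.
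- On a density without derivatives, $\mathcal K=\frac12\Delta_G$, where $\Delta_G=\partial_a\partial_a-\frac1{12}(X^2)^{ac}\partial_a\partial_c-\frac{c_2}6\phi^a\partial_a+\dots$
- A one-form with curl $\mathsf F$ is sent to $\frac12\nabla^j\mathsf F_{ji}\,\partial\phi^i+\frac14\operatorname{tr}(\mathsf FE^{-1}bE^{-T})$. Here $\mathsf F=2b$ for $R_4$, and $\mathsf F=3[X,b]$ for $A$.

The equation of motion allows the replacement $(\partial\phi)^2\to-R_4$. The colour algebra uses these consequences of the Jacobi identity:
$$e_ae_a=-c_2,\qquad e_aXe_a=-\tfrac{c_2}2X,\qquad b^{ac}e_c=[e_a,b],$$
$$\operatorname{tr}(Xb)^2=R_2+\tfrac{c_2}2R_1,\qquad (b^2)^{ac}\operatorname{tr}(X^2e_ae_c)=R_3,$$
$$\operatorname{tr}(e_aXb\,e_aXb)=-\tfrac14c_2^2R_1-\tfrac34c_2R_2-\tfrac12R_3 .$$
The coefficients of $\mathcal KF$ are as follows.

| $F$ | $c_2^2B^2$ | $c_2^2R_1$ | $c_2R_2$ | $R_3$ | $c_2^2R_4$ |
|---|---|---|---|---|---|
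| $c_2R_4$ | −1/2 | −1/16 | −1/24 | 0 | −1/24 |
| $R_2$ | 1 | 0 | −1/6 | −1/12 | 0 |
| $c_2A$ | 0 | 3/8 | 0 | 0 | 0 |
| $U_1$ | 0 | 0 | −4 | 1 | 0 |
| $U_2$ | 0 | −1 | −9/2 | −1 | 0 |
| $Y_1$ | 0 | 0 | −1/8 | −3/4 | −5/4 |
| $Y_2$ | 0 | 1/8 | −1/8 | −1/4 | 0 |
| $Z_1$ | 0 | 0 | 0 | −1/2 | −5/4 |
| $Z_2$ | 0 | 0 | −1/4 | −1/2 | 0 |

**Lemma 3.** *Equation (4.1) holds in degrees zero and two, with $a_1$ from (2.2) and $\tau_1,\dots,\tau_4$ from Theorem 1.*

*Proof.* In degree zero, the table gives
$$\bar b=c_2^2\Big(\frac1{32}+\frac\kappa{16}+\frac{\theta_2}{24}\Big)=\frac{c_2^2}{48}(3\theta_1+2\theta_2).$$
The quadratic part of $\mathcal S$ vanishes under $(\partial\phi)^2\to-R_4$. So in degree two we need $\mathcal R=-4608\,\mathcal K\mathcal M$. By (4.3), the coefficient vectors of $-4608\,\mathcal KF_i$ for $i=1,\dots,6$ are
$$(-8,16,-8,44),\quad(14,\tfrac{484}5,\tfrac{144}5,60),\quad(8,100,-8,0),$$
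$$(-4,4,-8,-40),\quad(0,16,64,80),\quad(4,-8,-32,-40).$$
Their combination with the coefficients of (4.2) is $(\tau_1,\tau_2,\tau_3,\tau_4)$. ∎

## 5. Green's function on a constant background

Take $\mathrm{SU}(2)$ and constant $B_\nu$ along $t^3$. Rotate $\phi\to e^{x\cdot b/2}\phi$ and drop total derivatives. The interaction vertices become
$$V_3=-\tfrac14\phi^2\,B\!\cdot\!\partial\phi,\qquad V_4=-\tfrac1{24}|\phi\times\partial\phi|^2+\tfrac1{96}\phi^2|B\times\phi|^2,$$
$$V_5=\tfrac1{96}\phi^4\,B\!\cdot\!\partial\phi,\qquad V_6=\tfrac1{720}\phi^2|\phi\times\partial\phi|^2-\tfrac1{2880}\phi^4|B\times\phi|^2 .$$
The two charged components have the momentum shift $a=\pm B/2$, and the neutral one has $a=0$. With $\chi$ the indicator function of $|p|>\mu$, the propagator is
$$\chi\Big(\frac{(p+a)^2}{\rho(p+a)}-2a\!\cdot\!(p+a)\Big)^{-1}=\chi\Big(\frac\rho{p^2}+\frac{a\cdot p}{p^4}\rho_1+\frac{a^2}{p^4}\rho_2+\dots\Big).\tag{5.1}$$
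The last term has been averaged over directions. Let $G$ be the first term and $\ell=G(x=0)$. The difference $\ell-L_1$ has a finite limit, and $G(x)=\ell+g(\Lambda x)+O(\mu^2x^2)$.

The infrared cutoff $\chi$ changes no hard part. We must also check that it is compatible with the redefinitions in Lemma 1. It restricts $\phi$ to a linear space, so linear redefinitions remain exact. The cubic one enters through $\zeta_3$ multiplied by the linearized equation of motion. Contracting that equation gives the projector $\chi$ in place of the identity, and leaves only a mass term proportional to $\mu^2L_1\phi^2$.

We remove this term together with the power singularities, by requiring the self-energy to vanish at $p=0$, $B=0$ in each order. This changes the coefficient of $R_0$ by $O(\mu^2L_1)$, which disappears with the infrared cutoff. In practice it means two things. We omit the $B$-independent part of $\mathbb E\,\partial\phi\,\partial\phi^T$, and we subtract from the last term of (5.1) its value at $x=0$.

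The contractions at one point are then
$$\mathbb E\,\phi\phi^T=\ell,\qquad \mathbb E\,\partial\phi\,\phi^T=\tfrac\kappa2b,\qquad \mathbb E\,\partial\phi\,\partial\phi^T=-\tfrac14(\ell+2\theta_2)b^2 .\tag{5.2}$$
Parseval's identity and $x^2\Delta=m'$ give
$$\langle g\rangle=\theta_1,\quad \langle u_0\rangle=\theta_2,\quad \langle m^j\rangle=\tfrac1{j+1},\quad \langle m'\rangle=2\alpha_8,\quad \langle u_2\rangle=2\theta_3-\tfrac12\alpha_8-\tfrac16,$$
$$[\![\rho\rho_1]\!]=2\theta_2-\tfrac12,\qquad [\![\rho_1^2]\!]=2\alpha_8+\tfrac23+4(\theta_3-\theta_2).$$

Write the $B^2$ term of $W$, without the vertex $\mathcal R$, as
$$\tfrac12\big(\lambda^{-1}+w_1+\lambda w_2+\lambda^2w_3\big)\int_xB^2 .$$
Define the sunset integral
$$\mathcal I_0=-\int_xG^2\partial^2G=\ell^2+2\theta_1\ell+\delta+o(1),$$
where $\delta$ is independent of $\Lambda$. The diagram $V_3^2$ contributes $-\mathcal I_0/8$ to $w_2$. By (5.2), the vertex $V_4$ contributes $\ell^2/8-\theta_2\ell/6-\kappa^2/8$. Therefore
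$$w_2=-\frac{3\theta_1+2\theta_2}{12}\,\ell-\frac{\kappa^2+\delta}8+o(1).\tag{5.3}$$
The diagram $V_3^4$ is $O(B^4)$, and $\hat\Gamma_3$ vanishes for constant $B$. The remaining three-loop diagrams are treated next.

## 6. Calculation of asymptotic expansions

### 6.1 Products of one-loop integrals

By (5.2),
$$\mathbb E\,\phi^2|\phi\times\partial\phi|^2=B^2\big(5\ell^3+10\theta_2\ell^2+\tfrac{25}2\kappa^2\ell\big),\qquad \mathbb E\,\phi^4|B\times\phi|^2=70B^2\ell^3 .$$
So $V_6$ contributes $-\frac5{144}\ell^3+\frac1{36}\theta_2\ell^2+\frac5{144}\kappa^2\ell$ to $w_3$.

One contraction in $V_4$ gives the self-energy
$$\Sigma=-\tfrac\ell6p^2-\tfrac12\sigma_1\,a\!\cdot\!p+\Sigma_2,\qquad \operatorname{tr}\Sigma_2=\tfrac14B^2\sigma_2,$$
with $\sigma_1=\kappa$ and $\sigma_2=\frac43\ell-\frac23\theta_2$. The chain diagram is $-\frac14\operatorname{Tr}(\hat G\Sigma)^2$, where $\hat G$ is the propagator (5.1). It contributes
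$$-\frac18\Big\{\frac{\ell^2}{36}[\![\rho_1^2]\!]+\frac{\ell^2}9\big(\ell+\theta_1+\langle u_2\rangle\big)+\frac{\sigma_1\ell}3[\![\rho\rho_1]\!]+\Big(\frac{\sigma_1^2}4-\frac{\sigma_2\ell}3\Big)(\ell+\theta_1)\Big\}.\tag{6.1}$$

**Lemma 4.** *These two diagrams contribute to $w_3$ the singular terms*
$$\frac{\ell^3}{144}+\frac{3\theta_1+\theta_2-3\theta_3}{72}\ell^2+\frac{2\kappa^2+12\kappa-48\kappa\theta_2-16\theta_1\theta_2}{576}\,\ell .$$

### 6.2 Two quartic vertices joined by four lines

The $B$-independent part of $V_4$ has the tensor $v_{12}\delta_{a_1a_2}\delta_{a_3a_4}$ plus two permutations, where
$$v_{12}=\tfrac1{12}(2s_{12}-s_{13}-s_{14}),\qquad s_{ij}=(p_i+p_j)^2 .$$
The three coefficients sum to zero. Hence the contraction with the second term of $V_4$, whose colour average is proportional to $\phi^4$, vanishes.

The diagram is $-\frac1{48}$ times the square of the tensor. There are two cases.

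- One line carries $\rho_2$, in four ways. The colour sum is $4(v_{12}^2+v_{13}^2+v_{14}^2)$.
- Two lines carry $\rho_1$, in six ways. The colour sum is $4v_{13}v_{14}-2v_{12}^2$.

The contribution to $w_3$ is therefore $-\mathcal I_1/288+\mathcal I_2/4608$, where
$$\mathcal I_1=\int\frac{\rho_2(p_1)}{p_1^4}\,G(p_2)G(p_3)G(p_4)\,(2s_{12}-s_{13}-s_{14})^2,$$
$$\mathcal I_2=\int p_1\!\cdot\!p_2\,\frac{\rho_1(p_1)\rho_1(p_2)}{p_1^4p_2^4}\,G(p_3)G(p_4)\big((2s_{12}-s_{13}-s_{14})^2+9(s_{13}-s_{14})^2\big).$$
In coordinate space, the region outside any fixed disc has a finite limit. Inside the disc the $O(\mu^2x^2)$ corrections produce no singularity. So we may put $G=\ell+g$.

**The integral $\mathcal I_1$.** Symmetrization over lines 2, 3, 4 replaces the square by $9s_{12}^2-(\sum p_i^2)^2$. The subtracted first line is $H=\eta_2-\ell x^2/4$. Thus
$$\mathcal I_1\simeq\int_x\Big\{9\,\partial^2(HG)\,\partial^2G^2-G^3\partial^4H-6(G+u_2)G^2\Delta+3HG^2\partial^2\Delta-6HG\Delta^2\Big\}.\tag{6.2}$$
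We use $\partial^2G^2=2(\partial g)^2-2G\Delta$ and
$$\partial^2(HG)=-\ell^2+\ell\big(m+\tfrac14m'-2g-u_2\big)+\partial^2(\eta_2g).$$
At large distance $\partial^2(HG)\to-\dot\Phi(G)$, where $\Phi(G)=G^3/3-G^2/2-G/2$ and the dot is $d/dG$. Integration by parts gives $\int_x(\partial g)^2\dot\Phi(G)\simeq\langle\Phi(G)\rangle$. Adding and subtracting this term makes every coefficient convergent:

| Integrand | $\ell^3$ | $\ell^2$ | $\ell$ |
|---|---|---|---|
| $18(\partial g)^2(\partial^2(HG)+\dot\Phi)$ | 0 | 0 | $18[\![m^2(m-1-u_2)]\!]+\frac32$ |
| $-18\Delta\Phi$ | −6 | $9-18\theta_1$ | $9+18\theta_1-18\langle g^2\rangle$ |
| $-18\Delta G\,\partial^2(HG)$ | 18 | $54\theta_1+18\langle u_2\rangle-9-9\alpha_8$ | $18\langle2g^2+u_2g-gm-\frac14gm'-\partial^2(\eta_2g)\rangle$ |
| $-G^3\partial^4H$ | −1 | $-3\theta_1-3\langle u_2\rangle$ | $6[\![u_2m^2]\!]-\langle3g^2+6u_2g\rangle$ |
| $-6(G+u_2)G^2\Delta$ | −6 | $-18\theta_1-6\langle u_2\rangle$ | $-\langle18g^2+12u_2g\rangle$ |
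| $3\Delta\,\partial^2(HG^2)$ | −3 | $3-9\theta_1-3\langle u_2\rangle+3\alpha_8$ | $\langle6\partial^2(\eta_2g)-3g^2+6gm+\frac32gm'\rangle-\frac12$ |
| $-6HG\Delta^2$ | 0 | $3\alpha_8$ | $\langle\frac32gm'-6\eta_2\Delta\rangle$ |

Now expand $\partial^2(\eta_2g)$ and use $2\langle gm\rangle=\theta_1+[\![m^2(m-1)]\!]$. The result is
$$\mathcal I_1\simeq2\ell^3+(6\theta_1+12\theta_3-6\alpha_8+2)\ell^2+j_1\ell .$$

**The mass term.** Replacing $H$ by a constant in (6.2) gives the zero-momentum self-energy $-\frac1{24}\langle G\Delta-2(\partial g)^2\rangle$, in units of $\lambda^2\Lambda^2$. The chain diagram adds $-\frac1{36}\ell\langle\Delta\rangle$. The $\alpha_6$ part of the $\tilde\Gamma_4$ vertex adds $\frac5{72}\ell\langle\Delta\rangle$. The logarithms cancel, and the remainder is removed by the stated $\tau_5$.

**The integral $\mathcal I_2$.** It converges at large distance, so it is a quadratic polynomial in $\ell$. Each factor $\ell$ sets $p_3$ or $p_4$ to zero. The coefficient of $\ell^2$ is $-4[\![\rho_1^2]\!]$. At $p_4=0$ the polynomial in the integrand is
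$$4p_3^4-4p_3^2(p_1^2+p_2^2)+10(p_1^4+p_2^4)-16p_1^2p_2^2 .$$
The Fourier transform of $ip_\nu\rho_1/p^4$ is $\mathsf q_\nu=x_\nu q$, and $\partial^2\mathsf q=-\partial u_1$. So the coefficient of $\ell$ is
$$\int_x\Big\{8\,\mathsf q^2\partial^2\Delta+16\Delta\,\mathsf q\!\cdot\!\partial u_1+40g\,\mathsf q\!\cdot\!\partial\,\partial^2u_1+32g(\partial u_1)^2\Big\}.$$
Integrate the Laplacians by parts in the first and third terms. The matrix $\partial_\nu\mathsf q_{\nu'}$ has angular eigenvalue $q$ and radial eigenvalue $-q-u_1$. This turns the expression into $j_2$.

**Lemma 5.** *This diagram contributes to $w_3$ the singular terms*
$$-\frac{\ell^3}{144}-\Big(\frac{3\theta_1+6\theta_3-3\alpha_8+1}{144}+\frac{[\![\rho_1^2]\!]}{1152}\Big)\ell^2+\frac{j_2/8-2j_1}{576}\,\ell .$$

### 6.3 Diagrams with odd vertices

These diagrams are already of order $B^2$, so every line is $G$.

One contraction turns $V_5$ into $-\frac5{12}\ell V_3$. Hence $V_3V_5$ contributes $\frac5{48}\ell\,\mathcal I_0$.

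The self-energy $-\ell p^2/6$ changes a line $G$ by $\frac\ell6(G+u_0)$. Its insertion into the sunset contributes
$$-\frac\ell{48}\Big(3\mathcal I_0+\int_xu_0\big(4G\Delta-2(\partial g)^2\big)\Big)\simeq-\frac\ell{48}\Big(3\mathcal I_0+4\theta_2\ell+4\langle u_0g\rangle-2[\![u_0m^2]\!]\Big).$$

In the last diagram, two bubbles meet at $V_4$ and their other ends are joined by a line of momentum $P$. Its symmetry factor is $1/8$. Let $p,\bar p$ be the relative momenta in the bubbles, and let $v=(P^2-p^2-\bar p^2)/6$. We decompose the pair of bubble lines by isospin.

| Isospin | Product of cubic vertices | Eigenvalue of $V_4$ |
|---|---|---|
| 0 | $\frac13(B\cdot P)^2$ | $2v$ |
| 2 | $\frac5{12}(B\cdot P)^2$ | $-v$ |
| 1 | $(B\cdot p)(B\cdot\bar p)$ | $-p\cdot\bar p$ |

Let $\Pi(P)$ be the scalar bubble, and let $T(P)$ be the bubble with numerator $p_\nu p_{\nu'}$. After averaging over directions, the contribution is
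$$\frac1{32}\int_PG(P)\Big(\frac16P^4\Pi^2-\frac13P^2\Pi\operatorname{tr}T-4\operatorname{tr}T^2\Big).$$
Put $T=\frac12(\ell+\theta_1)\mathbf 1+\tilde T$, so that $\tilde T$ has a finite limit at fixed $P$. We have $\int_PGP^2\Pi=\mathcal I_0$ and $\int_PG\operatorname{tr}T=\frac34\mathcal I_0$. The contribution becomes
$$\frac1{32}\Big(\mathcal I_3+2\ell(\ell+\theta_1)^2-\frac{10}3(\ell+\theta_1)\mathcal I_0\Big),$$
where $\mathcal I_3$ is the same $P$-integral with $\tilde T$ in place of $T$.

The integral $\mathcal I_3$ has no subdivergences. We may therefore use the integrand valid for $P\gg\mu$ and cut it off at $P=\mu$. In terms of longitudinal and transverse components,
$$P^2\Pi=2\ell\rho+\pi_0,\qquad \tilde T_\parallel=\tfrac\ell2(\rho-1)+\pi_\parallel,\qquad \tilde T_\perp=-\tfrac\ell2+\pi_\perp,$$
where
$$\pi_0=-\mathcal F(\partial^2g^2),\qquad \pi_\parallel=-\frac{\mathcal F(g\,\partial^2\Delta+\Delta^2)}{2P^2}-\frac{\theta_1}2,\qquad \pi_\parallel+\pi_\perp=\mathcal F(g\Delta)-\theta_1-\frac{\pi_0}4 .$$
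Let $\ell_P=\int_P^\infty\rho\,dp/p$. As $P\to0$,
$$\pi_0=-2\ell_P+o(1),\qquad \pi_\parallel=-\tfrac14+o(1),\qquad \pi_\perp=\tfrac14+\tfrac12\ell_P+o(1).$$
The first limit follows from the Fourier transform of $\ln^2|x|$. The second follows from Taylor expansion and $\langle m\rangle=\frac12$.

With respect to the measure $\rho\,dP/P$, the integrand is
$$\ell^2\big(-\tfrac23\rho^2+\tfrac83\rho-2\big)+\ell\Big\{\tfrac23(\rho-1)\pi_0+\big(4-\tfrac23\rho\big)\big(\mathcal F(g\Delta)-\theta_1\big)-4\rho\pi_\parallel\Big\}-\tfrac12-\ell_P+\dots$$
The omitted terms do not contain $\ell$ and vanish as $P\to0$. By Parseval's identity, the three terms in braces integrate to
$$\tfrac43\langle u_0g\rangle-\tfrac43[\![u_0m^2]\!],\qquad \tfrac{10}3\langle g^2\rangle-\tfrac23\langle u_0g\rangle+\tfrac23\theta_1^2,$$
$$\ell+2\theta_1^2-2\big\langle g^2+u_0g-2\,\partial\eta_0\!\cdot\!\partial g\big\rangle .$$
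For the third we used $\int_P\chi\,(e^{iPx}-1)\rho^2/P^4=\eta_0-\ell x^2/4+o(1)$. The terms $-\frac12-\ell_P$ integrate to $-\frac12(\ell+\ell^2)$. Hence
$$\mathcal I_3\simeq\big(2\theta_1-\tfrac23\theta_2+\tfrac12\big)\ell^2+\Big(\tfrac43\langle g^2-u_0g\rangle-\tfrac43[\![u_0m^2]\!]+4\langle\partial\eta_0\!\cdot\!\partial g\rangle+\tfrac83\theta_1^2-\tfrac12\Big)\ell .$$
The integral $[\![u_0m^2]\!]$ cancels in the sum of the three diagrams.

**Lemma 6.** *The diagrams with odd vertices contribute to $w_3$ the singular terms*
$$\Big(\frac1{64}-\frac{\theta_1}{24}-\frac{5\theta_2}{48}\Big)\ell^2+\frac{24j_3-36\theta_1^2-36\delta-9}{576}\,\ell .$$

### 6.4 Insertion of the finite vertex

We now insert $-\mathcal M$, one degree at a time. Its $\phi$-independent term only shifts $W_0$ by a finite amount.

**Quadratic part.** It equals $-\frac{c_2\kappa}{16}R_4+\frac{\theta_2}{48}R_2$. It adds $\frac\kappa4(\ell+\kappa)+\frac{\theta_2}6\ell$ to $w_2$. In (6.1) it changes the parameters to $\sigma_1=0$ and $\sigma_2=\frac43\ell+\kappa$. So it adds to $576\,w_3$
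$$(24\kappa+16\theta_2)\ell^2+(42\kappa^2+64\kappa\theta_2+8\theta_2)\ell .$$

**Cubic part.** It equals $-(\frac38\kappa+\frac1{24}\theta_1)V_3$, and it adds $(54\kappa+6\theta_1)\mathcal I_0$ to $576\,w_3$.

**Quartic part.** Put $\ell_1=\ell+\kappa$ and $\ell_2=\ell_1+\theta_2$. In the unrotated variables the contractions (5.2) are $\ell$, $\frac12\ell_1b$ and $-\frac12\ell_2b^2$. In units of $c_2^3B^2$, the averages of $U_1,U_2,Y_1,Y_2,Z_1,Z_2$ are
$$-\tfrac52\ell^2,\quad-\tfrac54\ell^2,\quad\tfrac58\ell\ell_1,\quad0,\quad\tfrac12\ell\ell_2+\tfrac1{16}\ell_1^2,\quad\tfrac14\ell\ell_2-\tfrac18\ell_1^2 .$$
By (4.2) and (4.3), this part adds to $576\,w_3$
$$-\big(72\theta_1-34\theta_2-50\theta_3+11\alpha_8-\tfrac{49}3\big)\ell^2-\big(40\kappa^2+\tfrac{50}3\kappa+10\kappa\alpha_8+\theta_2(12\alpha_8-156\kappa-24)\big)\ell .$$
The power-like contraction of $\partial\phi\,\partial\phi$ sends $Z_1$ and $2Z_2$ to $\frac12\lambda\alpha_1\Lambda^2c_2^2\phi^2$. This gives the shift of $\tau_5$ in Theorem 2.

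**Lemma 7.** *After subtracting $\int_x\mathcal M$, we have $w_2=(\kappa^2-\delta-\ell)/8+o(1)$ and $w_3\simeq-\ell^2/32+(d_1+\tilde d)\ell$, where*
$$576\,\tilde d=122\kappa^2+\tfrac{148}3\kappa+3-10\kappa\alpha_8+\theta_2(220\kappa+32-12\alpha_8).$$

## 7. Additional verification

Section 4 is a one-loop calculation in $d$ dimensions. Sections 6.1–6.3 are a three-loop calculation in two dimensions that does not use its results for $\tau_1,\dots,\tau_4$. Several relations test one against the other.

1. The terms $\ell^3$ cancel between Lemmas 4 and 5. The infrared constant $\delta$ cancels in (3.1).
2. Relation (3.2) holds separately for $\theta_1,\theta_2,\theta_3,\alpha_8$ and the constant term. The direct calculation thus confirms the corrected $\mathcal T$, including the number $28/3$.
3. In Lemma 7 all kernel dependence cancels from the coefficient of $\ell^2$. The value $-1/32$ is the one required by the universal $\beta_1$ and $\beta_2$.
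4. The result must not change when $\chi(p)$ is replaced by $\chi(p+2\varepsilon a)$. To first order this shifts $\kappa$ in (5.2) by $\varepsilon$, $u_1$ by $2\varepsilon$, and $q$ by $-\varepsilon$. The coefficients of $\varepsilon L_1/576$ are listed below, and their sum vanishes for the $\tau_4$ of Theorem 1.

| Source | Coefficient |
|---|---|
| $V_6$ | $40\kappa$ |
| Chain diagram | $12-48\theta_2-60\kappa$ |
| $\mathcal I_2$ | $\frac{14}3-12\theta_2+10\alpha_8$ |
| $-\frac12L_1w_2$ | $72\kappa$ |
| Vertex $\mathcal R$ | $-\tau_4$ |

## 8. Conclusion

The three-loop renormalization of the principal chiral field model with the averaging cutoff is now explicit. Every coefficient is a polynomial in radial integrals determined by the kernel.

**The role of the finite vertex.** The cutoff breaks the chiral symmetry at one loop by the finite term $\mathcal M$. One more loop turns this term into the kernel-dependent $a_1$ and the vertex $\mathcal R$. Subtracting it removes both effects.

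**Scheme dependence.** Like any three-loop coefficient, $\beta_3$ depends on the scheme. Theorem 2 gives it when $-\mathcal M$ is the only finite vertex added.

**Limitations.** We assumed a smooth kernel. For a sharp momentum cutoff $\alpha_8$ diverges, as observed in [1], so our formulas do not cover that case. A four-loop calculation would require $\mathcal M$ through degree six and the two-loop term $\mathcal M_2$ through degree four.
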